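# Universal quickest change detection for time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a change in a dependent time series can be detected, to first order, as quickly without knowing the pre- and post-change laws as with knowing them. If the change occurs at time $\nu$, one monitor has delay $(1+o(1))\log\nu/D$, where $D$ is the relative entropy rate. It works simultaneously for ARMA, GARCH, hidden Markov and nonlinear autoregressive models of unknown order and innovation law. The proof uses continuity of the forecast distribution and no mixing or subgaussian assumption. We also find the exact delay for vanishing changes and prove matching oracle lower bounds. Finally, we show that mixing assumptions alone cannot give oracle delays for changes of fixed size.

## 1. The problem and previous results

We observe $X_1,X_2,\dots$. The law of the series may change after an unknown time $\nu$, and the first $N\le\nu$ observations are a training sample. Following Chu, Stinchcombe and White [6], a *monitor* is a sequence of stopping times $T^N>N$. Write $\mathbb P_\nu$ for the law with a change and $\mathbb P_\infty$ for the law without one. We want the false alarm probability $\mathbb P_\infty(T^N<\infty)$ and the delay $T^N-\nu$ to be small.

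The best previous results are as follows.

* **Known pre-change law.** Sharp delays for dependent data are due to Lai [11]. For parametric post-change families see also Tartakovsky [16].
* **Both laws unknown, independent data.** Bhattacharyya and Ramdas [3] attain the sharp delay $\log\nu/\mathrm{KL}$ for a fixed pair of distributions. For a mean shift of size $\theta$, Yu et al. [17] and Tang et al. [15] obtain the order $\theta^{-2}\log\nu$.
* **Both laws unknown, finite Markov chains.** See Gulaguli et al. [9] and Saha and Ramdas [13].
* **Both laws unknown, general time series.** The TWIN monitor of Bastian and Kutta [2] has delay $O_P(1+\theta^{-2}\log\nu)$ for mean shifts when partial sums are subgaussian. Its heavy-tailed version needs a self-normalized concentration condition, verified for iid and autoregressive noise. Kernel methods [4, 5, 18] give delay bounds for more general changes.

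To my knowledge, no procedure was known to attain the oracle delay in the last setting. We do so for changes of fixed size (Theorem 1) and for vanishing changes (Theorem 3), with lower bounds in Theorem 4. Corollary 5 gives the exact first-order delay for mean shifts in smooth ARMA noise. Theorem 6 is the impossibility result.

## 2. Results

Let $(E,\rho)$ be a Polish space. Processes are indexed by $\mathbb Z$, but only positive times are observed. The *past* at time $t$ is $\mathbf X_t=(X_{t-1},X_{t-2},\dots)$. A function $f(x,y)$ of a past $x$ and a next value $y$ is *local* if it depends on finitely many coordinates. We write $f(t)=f(\mathbf X_t,X_t)$.

Before the change the series has a stationary law $P$. Its *kernel* $p_x$ is the conditional law of $X_t$ given $\mathbf X_t=x$.

### 2.1 Changes of fixed size

Fix integers $m_K\ge K$ and a continuous function $V:E\to[0,\infty)$ that vanishes somewhere. Put
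$$G_K=\Big\{x:\ \sum_{j\le n}V(x_j)\le Kn\text{ for all }n\Big\}.$$
For every stationary law, the maximal ergodic inequality gives
$$\Pr(\mathbf X_t\notin G_K)\le \mathbb EV/K.\tag{1}$$
Kernels need only be defined on $\bigcup_KG_K$. Let $d_{BL}(\mu,\mu')$ be the supremum of $|\mu\phi-\mu'\phi|$ over 1-Lipschitz $\phi$ with $|\phi|\le1$.

**Definition.** The kernel is *$K$-stable* if, for $x,x'\in G_K$,
$$\max_{j\le m_K}\rho(x_j,x_j')\le 1/m_K\quad\Longrightarrow\quad d_{BL}(p_x,p_{x'})\le 1/K.$$
It is *stable* if it is $K$-stable for all large $K$. Let $\mathcal S$ be the class of stationary ergodic laws with a stable kernel and $\mathbb EV<\infty$.

Stability is a Feller property with a prescribed modulus, which may be arbitrarily poor. Every kernel that is uniformly continuous on each $G_K$ is stable if $m_K$ grows fast enough.

Let $Q$ be a stationary law with $\mathbb E_QV<\infty$ and kernel $q$. Its relative entropy rate with respect to $P$ is
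$$D=\mathbb E_Q\,\mathrm{KL}(q_{\mathbf X_1}\|p_{\mathbf X_1})\in[0,\infty].$$

The data *settle to $Q$* if, under $\mathbb P_\nu$, for every $n=n(\nu)\to\infty$ and every bounded continuous local $f$,
$$\frac1n\sum_{t=\nu+1}^{\nu+n}f(t)\xrightarrow{\ P\ }\mathbb E_Qf,\qquad \frac1n\sum_{t=\nu+1}^{\nu+n}V(X_t)=O_P(1).$$
This holds if the post-change data have an ergodic law $Q$, however they depend on the earlier data.

Call $Q$ *reachable* if, for all large $K$ and all open sets $B$ of pasts that depend on finitely many coordinates, $Q(B\cap G_{K/2})>0$ implies $P(B\cap G_K)>0$. For $V=0$ this is inclusion of supports. It is automatic if every $p_x$ has full support (Proposition 2).

**Theorem 1.** For $\alpha\in(0,1)$ there is a monitor, depending only on $V$, $(m_K)$ and $\alpha$, with the following properties.

(a) For every $P\in\mathcal S$, $\mathbb P_\infty(T^N<\infty)\to0$ as $N\to\infty$. For iid data this probability is at most $\alpha$ for every $N$.

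(b) Let $P\in\mathcal S$, and let the data settle to a reachable $Q$ with $0<D\le\infty$. For every $c>1/D$,
$$\sup_{N\le\nu}\mathbb P_\nu(T^N>\nu+c\log\nu)\to0\qquad(\nu\to\infty).$$

For the lower bound we assume that the likelihood forgets its initial condition.

**(F)** The $p_x$ have densities with respect to one $\sigma$-finite measure. Let $p(y_1^n|x)$ be the joint density of the next $n$ values. If $Y\sim Q$ and $\mathbf X$ is an independent past with law $P$, then $\log\{p(Y_1^n|\mathbf Y_1)/p(Y_1^n|\mathbf X)\}=o_P(n)$.

**Proposition 2.** Take $m_K=2^{K^2}$. Innovations below are iid with $\mathbb E\|\eta\|^s<\infty$ for some $s\in(0,1]$.

(a) With $V(y)=\log^2(1+\|y\|)$, the following have stable kernels:

* invertible ARMA processes and stationary GARCH processes;
* finite-order models $X_t=\mu(\mathbf X_t)+\sigma(\mathbf X_t)\eta_t$ with Lipschitz $\mu,\sigma$, in any separable Banach space;
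* finite-state hidden Markov models with positive transition matrix and Gaussian or Student emissions.

With $V(y)=|y|$, so do long-memory FARIMA processes. With $V=0$, so do all finite-order Markov chains on a countable discrete space.

(b) $Q$ is reachable if the support of every $p_x$ contains the support of the marginal of $Q$.

(c) Condition (F) holds for finite-order Markov chains with positive transition densities and for the hidden Markov models in (a). If the innovations have a density $g>0$, it holds for ARMA and GARCH when $(\log g)'$ is polynomially bounded, and for FARIMA when $\log g$ is Lipschitz.

### 2.2 Vanishing changes

Let $E=\mathbb R$. Let $\mathcal G_K$ consist of the laws of processes $\varphi(\zeta_t)$, where $\varphi$ is measurable and $\zeta$ is a stationary Markov chain with kernel $R$ and invariant law $\pi$. We require a function $W\ge1$ with $\pi W\le K$ and
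$$|R^nv-\pi v|\le Ke^{-n/K}W\qquad\text{for all }|v|\le W,\ n\ge1.\tag{2}$$
So $\mathcal G=\bigcup_K\mathcal G_K$ consists of functions of geometrically ergodic chains. For a bounded local $f$, let $\sigma_f^2$ be the long-run variance of $f(t)$.

We consider two kinds of change of size $\theta=\theta_\nu$.

* A **shift** adds $\theta$ to every observation after time $\nu$. Put $J=\sup_f(\mathbb E_P\partial f)^2/\sigma_f^2$. Here $\partial f$ is the sum of the partial derivatives of $f$, and the supremum is over local $f\in C^1_b$ with $\mathbb E_P\partial f\ne0$.
* A **tilt** replaces the kernel by $(1+\theta\psi(x,y))p_x(dy)$, where $\psi$ is local, $|\psi|\le1/2$ and $\int\psi(x,y)\,p_x(dy)=0$. Put $J=\mathbb E_P\psi^2$, assumed positive.

Assume
$$\nu\theta^2/\log\log\nu\to\infty,\qquad\text{and put}\quad H=\log(\nu\theta^2\log\nu).\tag{3}$$
Then $H\to\infty$ and $H/\theta^2=o(\nu)$.

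**Theorem 3.** There is a monitor, depending only on $\alpha$, that satisfies Theorem 1(a) with $\mathcal G$ in place of $\mathcal S$. For every $P\in\mathcal G$, every shift or tilt with $\theta\to0$ and (3), and every $c>2/J$,
$$\sup_{N\le\nu}\mathbb P_\nu(T^N>\nu+cH/\theta^2)\to0.$$

### 2.3 No oracle is faster

A *smooth ARMA process* is a causal invertible ARMA process, written $\sum_{j\ge0}a_j(X_{t-j}-\mu)=\eta_t$ with $a_0=1$. We require that $\mathbb E|\eta|^s<\infty$ for some $s\in(0,1]$, and that $\eta$ has a density $g>0$ with $(\log g)''$ bounded and continuous. Gaussian, logistic and all Student laws qualify, including the Cauchy law. Put
$$b=\sum_ja_j\neq0,\qquad \kappa(\delta)=\mathbb E\log\frac{g(\eta)}{g(\eta+\delta)}.$$

A stopping time can always be tailored to one value of $\nu$, so lower bounds must concern most change times. For a stopping time $T$ put
$$\Pi_M(d)=\frac1M\sum_{M\le\nu<2M}\mathbb P_\nu(\nu<T\le\nu+d).$$

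**Theorem 4.** Let $T$ be any stopping time. It may depend on both laws.

(a) Let the post-change data have an ergodic law $Q$ and be independent of the earlier data. Assume (F) and $D<\infty$. If $c<1/D$, then $\Pi_M(c\log M)\to0$ uniformly in $T$.

(b) Let $\theta=\theta_M$ and $H$ be as in (3), with $M$ in place of $\nu$. For a tilt of $P\in\mathcal G$ with $\theta\to0$, put $D_\theta=J\theta^2/2$. For a bounded shift of a smooth ARMA process, put $D_\theta=\kappa(b\theta)$. If $T$ is fixed and $c<1$, then $\Pi_M(cH/D_\theta)\to0$ along $M=2^j$, for $j$ in a set of density one.

**Corollary 5.** Consider a mean shift $\theta=\theta_\nu$ in a smooth ARMA process, with $\theta$ bounded and (3). The optimal delay is
$$\boxed{\ (1+o(1))\ \frac{\log(\nu\theta^2\log\nu)}{\kappa(b\theta)}\ }$$
One monitor with vanishing false alarm probability attains it without knowing $\theta$, $g$, the orders or the coefficients. It cannot be improved in the sense of Theorem 4(b).

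For Gaussian noise with long-run variance $\sigma_{LR}^2$, the delay is $2\sigma_{LR}^2H/\theta^2$. For $t_3$ innovations and $\theta\to0$ it is $\sigma_{LR}^2H/\theta^2$, half as long. For late changes, the consistency condition in [2] is $\nu\theta^2\gg\log(\nu/N)$, whereas (3) requires $\nu\theta^2\gg\log\log\nu$.

### 2.4 Mixing alone is not enough

Say that a monitor *has delay $d$ at $P$* if $\sup_{\nu\ge N}\mathbb P_\nu(T^N>\nu+d(\nu))\to0$ as $N\to\infty$. Say that it *fails at $P$* if $\limsup_N\mathbb P_\infty(T^N<\infty)=1$.

Let $\beta(n)$ be the $\beta$-mixing coefficient. Let $\delta_q(n)$ be the physical dependence coefficient: the $L^q$ norm of the change in $X_n$ when the innovation at time 0 is resampled.

**Theorem 6.** There is a family $\mathcal B$ of finitely dependent binary processes such that the following holds when all post-change observations equal 1.

(a) One monitor has vanishing false alarm probability and delay $2\log_2\nu$ at every $P\in\mathcal B$.

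(b) Let $C>0$. Any monitor with delay $C\log\nu$ at every $P\in\mathcal B$ fails at some stationary binary process whose $\beta(n)$ and $\delta_q(n)$ decay geometrically.

(c) Let $0<\gamma<1$. Any monitor with delay $\nu^\gamma$ at every $P\in\mathcal B$ fails at some stationary process with all moments finite, $\beta(n)=O(n^{1-a})$ and $\delta_q(n)=O(n^{-a/q})$ for all $a<1/\gamma$.

Part (c) also holds for a unit mean shift, with $\mathcal B$ replaced by a family of finitely dependent subgaussian processes.

Thus a monitor that is valid under geometric mixing alone cannot stay within any fixed factor of the oracle. Under polynomial physical dependence alone, logarithmic delay is impossible. Some additional assumption, such as the concentration condition in [2] or stability, is necessary.

## 3. Proof of Theorem 1

Both upper bounds combine stopping times $\tau_K\ge K$ by setting
$$T^N=\inf\{\tau_K:\ \tau_K>N\},\qquad\alpha_K=\alpha2^{-K}.\tag{4}$$
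A component that fires during training is therefore discarded. Two facts follow directly.

* If almost surely only finitely many $\tau_K$ are finite, then $\mathbb P_\infty(T^N<\infty)\to0$.
* If $\nu<\tau_K\le\nu+d$ for some $K$, then $T^N\le\nu+d$ for all $N\le\nu$.

So we never need to know from which $K$ onward the components are valid.

The components below are CUSUM products of bets, as in [14], with a dictionary and nearly harmonic weights, as in [3]. Each bet is divided by an upper confidence bound for its conditional mean, learned from earlier times with a similar past.

### The bets

Consider the $\mathbb Q$-algebra generated by 1 and the functions $\min(1,\rho(z,e))$, where $z$ is a coordinate of $(x,y)$ and $e$ lies in a countable dense set. Clip its elements to $[1/L,L]$ for $L\in\mathbb N$, and enumerate the results as $u_1,u_2,\dots$. By inserting copies of the constant 1, we may assume that $u_i$ depends only on $(x_1,\dots,x_i,y)$, takes values in $[1/i,i]$, and is $i$-Lipschitz for the maximum metric.

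Put $Z_i(x)=\int u_i(x,y)\,p_x(dy)$. We claim that
$$\sup_i\mathbb E_Q\log(u_i/Z_i)\ge D.\tag{5}$$
Let $\mu$ be the law of $(\mathbf X_1,X_1)$ under $Q$, and let $\mu'(dx,dy)=Q(dx)p_x(dy)$. Then $D=\mathrm{KL}(\mu\|\mu')$. By the Donsker–Varadhan formula [7], $D$ is the supremum of $\mu(\log u)-\log\mu'(u)$ over measurable $u$ bounded away from 0 and $\infty$.

By the monotone class theorem, any $u$ with values in $[1/L,L]$ is an $L^1(\mu+\mu')$ limit of functions $u_i$ with values in that interval. So the supremum may be taken over the $u_i$. Jensen's inequality gives $\mathbb E_Q\log Z_i\le\log\mu'(u_i)$, which proves (5).

### The component $\tau_K$

Let $m=m_K$. Cover $E^m$ by open balls $B_1,B_2,\dots$ of radius $1/(2m)$ in the maximum metric, and regard them as sets of pasts. If $p$ is $K$-stable and $i\le K$, then
$$|Z_i(x)-Z_i(x')|\le i/m+i/K\le2i/K\qquad(x,x'\in B_k\cap G_K).\tag{6}$$

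Call a time $t>m$ *good* if $\sum_{j\le n}V(X_{t-j})\le Kn$ for all $n<t$. This is known at time $t-1$. If $\mathbf X_1\in G_K$, then $t>m$ is good exactly when $\mathbf X_t\in G_K$.

Let $s_{k,1}<s_{k,2}<\cdots$ be the good times $t$ with $\mathbf X_t\in B_k$. For $i\le K$ and $s_{k,n}<\infty$ put
$$U_{i,k,n}=\frac1n\sum_{r\le n}u_i(s_{k,r})+\frac{2i}K+i\sqrt{\frac{\log(8Kk^2n^2/\alpha_K)}{2n}}.$$
At a good time $t$, let $\hat Z_{i,t}$ be the minimum of $i$ and all $U_{i,k,n}$ with $k\le t$, $\mathbf X_t\in B_k$ and $s_{k,n}<t$. At other times let $\hat Z_{i,t}=i$. Let $\tau_K$ be the first $t$ such that, for some $i\le K$ and $m<r\le t$,
$$\prod_{s=r}^t\frac{u_i(s)}{\hat Z_{i,s}}\ge\frac{8Kr\log^2(r+1)}{\alpha_K}.\tag{7}$$

### False alarms

Suppose $p$ is $K$-stable, and condition on a value of $\mathbf X_1$ in $G_K$. The visit times are predictable. Hence the variables $u_i(s_{k,r})-Z_i(\mathbf X_{s_{k,r}})$, set to zero if $s_{k,r}=\infty$, are martingale differences in $r$. Their conditional ranges have length at most $i$.

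By the Hoeffding–Azuma inequality, the average of the first $n$ is below minus the last term of $U_{i,k,n}$ with probability at most $\alpha_K/(8Kk^2n^2)$. These probabilities sum over $i,k,n$ to at most $\alpha_K/2$. Outside these events, (6) gives $\hat Z_{i,t}\ge Z_i(\mathbf X_t)$ for all $i\le K$ and $t>m$.

For each $i$ and $r$, the product $\prod_{s=r}^tu_i(s)/Z_i(\mathbf X_s)$ is a nonnegative martingale with mean one. By Ville's inequality and $\sum_r1/(r\log^2(r+1))<4$, the probability that any of these martingales reaches its level in (7) is at most $\alpha_K/2$. Therefore
$$\mathbb P_\infty(\tau_K<\infty\mid\mathbf X_1)\le\alpha_K\quad\text{on }\{\mathbf X_1\in G_K\}.\tag{8}$$

Almost surely $\mathbf X_1\in G_K$ for all large $K$. The Borel–Cantelli lemma, applied given $\mathbf X_1$, proves the first claim in (a). For iid data the kernel is $K$-stable for all $K$, and the unobserved past can be replaced by a fixed element of $G_1$. Summing (8) proves the second claim.

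### Delay

By (5), choose $i$ and $\delta>0$ with $\mathbb E_Q\log(u_i/Z_i)=1/c+4\delta$. Put $n=\lfloor c\log\nu\rfloor$ and fix $\epsilon>0$. Choose $A$ such that $\sum_{t=\nu+1}^{\nu+n}V(X_t)\le An$ with probability at least $1-\epsilon-o(1)$.

Now fix $K\ge i$ so large that $K$-stability and the reachability condition hold, and
$$\alpha_K+\frac{2\mathbb E_PV}K\le\epsilon,\qquad\frac{8A\log i}K\le\delta,\qquad\frac{5i^2+2(2\mathbb E_QV+1)\log i}K\le\delta.$$

*Step 1: a deterministic bound for the normalizer.* By (1), there is a finite set $\mathcal C$ of indices $k$ with $Q(B_k\cap G_{K/2})>0$ such that $O=\bigcup_{k\in\mathcal C}B_k$ satisfies
$$Q(O\cap G_K)\ge1-(2\mathbb E_QV+1)/K.$$
Put $z_k=\sup_{B_k\cap G_K}Z_i$. Let $\bar Z(x)$ be the minimum of $i$ and all $z_k+3i/K$ with $k\in\mathcal C$ and $x\in B_k$.

On $O\cap G_K$, (6) gives $\bar Z\le Z_i+5i/K$, so $\log(\bar Z/Z_i)\le5i^2/K$. Elsewhere $\log(\bar Z/Z_i)\le2\log i$. Hence $\phi=\log(u_i/\bar Z)$ satisfies $\mathbb E_Q\phi\ge1/c+3\delta$ and $|\phi|\le2\log i$.

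The function $\phi$ is local, and it is lower semicontinuous because the balls are open. It is therefore an increasing limit of bounded continuous local functions. Since the data settle to $Q$, with probability tending to one
$$\sum_{t=\nu+1}^{\nu+n}\phi(t)\ge n(1/c+2\delta).\tag{9}$$

*Step 2: the bound is learned before the change.* By reachability and ergodicity, each $B_k$ with $k\in\mathcal C$ has infinitely many good visits under $P$. On $\{\mathbf X_1\in G_K\}$, the strong law for bounded martingale differences gives $U_{i,k,n'}\le z_k+3i/K$ for some $n'$, almost surely. Except with probability $o(1)$, this happens before time $\nu$ for all $k\in\mathcal C$. Then $\hat Z_{i,t}\le\bar Z(\mathbf X_t)$ at every good time $t>\nu$.

*Step 3: few times are not good.* Suppose $\mathbf X_{\nu+1}\in G_K$. If $t\in(\nu,\nu+n]$ is not good, then $t-1$ is the right endpoint of a subinterval of $(\nu,\nu+n]$ on which $V$ averages more than $K$. A minimal subcover of these intervals covers each point at most twice. So at most $2An/K$ times are not good. At those times $\log(u_i(t)/\hat Z_{i,t})\ge\phi(t)-4\log i$.

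Combining the three steps,
$$\sum_{t=\nu+1}^{\nu+n}\log\frac{u_i(t)}{\hat Z_{i,t}}\ge n(1/c+\delta)=(1+c\delta)\log\nu-O(1).$$
The logarithm of the level in (7) at $r=\nu+1$ is $\log\nu+O(\log\log\nu)$. Using (1) and (8) for the exceptional events, we obtain
$$\mathbb P_\nu(\nu<\tau_K\le\nu+n)\ge1-2\epsilon-o(1).$$
Since $\epsilon$ is arbitrary, (b) follows. ∎

## 4. Proof of Theorem 3

**Lemma 7.** Let $f$ be bounded, measurable and local, and let $S_n=\sum_{t=1}^n(f(t)-\mathbb E_Pf)$. Given $K$ and $\epsilon>0$, there is $A$ such that, for all $P\in\mathcal G_K$, we have $\sigma_f^2\le A$, $|\mathbb ES_n^2-n\sigma_f^2|\le A$, and
$$P\Big(|S_n|\ge\sqrt{2(\sigma_f^2+\epsilon)nh}\Big)\le Ae^{-h}\qquad(0<h\le n/A).$$

*Proof.* We use Nagaev's perturbation method (see [10]). All constants depend only on $K$, $f$ and $\epsilon$.

Suppose $f$ depends on $k$ consecutive values. The chain of $k$ consecutive states satisfies (2), with $W$ evaluated at the last state and a constant $K'=K'(K,k)$. So we may assume that $f$ is a centered function of the state.

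Work with the norm $\sup|v|/W$, and put $r=(1+e^{-1/K'})/2$. By (2), the resolvent
$$(w-R)^{-1}=\frac{\pi}{w-1}+\sum_{n\ge0}w^{-n-1}(R^n-\pi)$$
is uniformly bounded on $\{|w|\ge r,\ |w-1|\ge(1-r)/2\}$. The operator $R_zv=R(e^{zf}v)$ is analytic in $z$, with $\|R_z-R\|=O(|z|)$ near zero. Hence, for $z$ in a fixed disc, its resolvent is also bounded on that set. Contour integration gives
$$\mathbb Ee^{zS_n}=\pi R_z^n1=a(z)\lambda(z)^n+O(r^n).$$
Here $a$ and $\lambda$ are analytic and uniformly bounded, $|\lambda|>r$, and $a(0)=\lambda(0)=1$.

Differentiating at zero and using Cauchy's estimates gives $\lambda'(0)=0$, $\lambda''(0)=\sigma_f^2$, and the first two claims. For real $z$ in a fixed smaller interval, Taylor's formula then gives $\mathbb Ee^{zS_n}\le A\exp\{n(\sigma_f^2+\epsilon)z^2/2\}$. Apply Chernoff's bound with $z^2=2h/((\sigma_f^2+\epsilon)n)$ and enlarge $A$. ∎

We also use two consequences of (2). First, if $f$ depends on $k$ consecutive values, its covariance at lag $n\ge k$ is $O(\|f\|_\infty^2e^{-(n-k)/K})$. Second, it follows that for fixed $k$ the seminorm $\sigma_f$ is continuous under uniformly bounded $L^2(P)$ convergence.

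### The component $\tau_K$

We compare recent windows with an initial sample, as in [2], using a scale-dependent threshold in the spirit of [8].

Take a countable dictionary that is dense in each $C_c^1(\mathbb R^k)$ for the $C^1$ norm. Put $\epsilon=1/K$, and let $f$ range over its first $K$ elements. Constants in this subsection are uniform over these $f$ and over $\mathcal G_K$.

Fix an integer $w\ge A/\epsilon$, and let $F$ be the sum of $w$ consecutive values of $f$. From the first $2^{j-1}$ observations, compute the empirical mean $\hat\mu_j$ of $f$. Let $\hat v_j$ be the empirical variance of $F$ on the same data, divided by $w$. Apply Lemma 7 to $f$, $F$ and $F^2$ with $h=2\log j$. Outside probability $O(j^{-2})$,
$$|\hat\mu_j-\mathbb E_Pf|\le A'\sqrt{2^{-j}\log j},\qquad|\hat v_j-\sigma_f^2|\le2\epsilon.\tag{10}$$

Fix $\Lambda\ge\max(2,A,A'^2/\epsilon^2)$. During the epoch $2^j<t\le2^{j+1}$, use the lengths $\ell$ of the form $\lceil(1+\epsilon)^i\rceil$ that satisfy
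$$\Lambda h\le\ell\le2^j/\Lambda,\qquad h=(1+\epsilon)\log(j2^j/\ell).$$
At times $t$ divisible by $\lceil\epsilon\ell\rceil$, signal if
$$\Big|\sum_{s=t-\ell+1}^t(f(s)-\hat\mu_j)\Big|\ge\big(\sqrt{\hat v_j+3\epsilon}+\epsilon\big)\sqrt{2\ell h}.\tag{11}$$

Under (10), $\ell|\hat\mu_j-\mathbb E_Pf|\le\epsilon\sqrt{\ell h}$ and $\hat v_j+3\epsilon\ge\sigma_f^2+\epsilon$. By Lemma 7, the null probability of a signal in epoch $j$ is at most
$$O(j^{-2})+\sum_\ell O(2^j/\ell)\,(j2^j/\ell)^{-1-\epsilon}=O(j^{-1-\epsilon}).$$
Choose $j_K\ge K$ so that these bounds sum over $j\ge j_K$ to at most $\alpha_K$. Let $\tau_K$ be the first signal in an epoch $j\ge j_K$, and define $T^N$ by (4).

The classes $\mathcal G_K$ increase with $K$, and iid laws lie in $\mathcal G_1$. The false alarm claims follow from the Borel–Cantelli lemma and a union bound.

### The drift after the change

**Claim.** For $c>2/J$ there are a dictionary element $f$ and $a>0$, with $2\sigma_f^2<ca^2$, such that the following holds. For intervals $I\subset(\nu,\nu+2\ell]$ of length $\ell$ with $\ell\theta^2\to\infty$,
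$$\Big|\sum_{s\in I}(f(s)-\mathbb E_Pf)\Big|\ge\ell|\theta|(a-o_P(1)).\tag{12}$$

*Shifts.* Each local $C_b^1$ function is, together with its gradient, a bounded pointwise limit of dictionary elements. So we can choose $f$ in the dictionary such that $a=|\mathbb E_P\partial f|$ satisfies $2\sigma_f^2<ca^2$.

Apart from $O(1)$ boundary terms, the shift changes $f(s)$ by $\theta\,\partial f(s)$, evaluated at the unshifted data, plus a remainder that is $o(\theta)$ in $L^1$. The unshifted centered sum is $O_P(\sqrt\ell)=o_P(\ell|\theta|)$. The ergodic theorem gives (12).

*Tilts.* Under $\mathbb P_\nu$, the conditional mean of $\psi(s)$ is $\theta v_s$, where $v_s=\int\psi^2dp_{\mathbf X_s}\le1/4$. That of $\psi(s)^2$ is $v_s+O(\theta)$. Hence
$$\sum_I\psi(s)=\theta\sum_I\psi(s)^2+o_P(\ell|\theta|).\tag{13}$$

Let $L_n$ be the likelihood ratio of the first $n$ post-change observations. If $n\theta^2\to\infty$, then (13) gives $\log L_n\le\theta\sum\psi(s)\le n\theta^2$ with probability tending to one. So any event $\mathcal E$ determined by time $\nu+2\ell$ satisfies
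$$\mathbb P_\nu(\mathcal E)\le e^{2\ell\theta^2}\mathbb P_\infty(\mathcal E)+o(1).$$
Apply Lemma 7 with $h=3\ell\theta^2$ and arbitrarily small $\epsilon$. For every bounded local $\phi$, under $\mathbb P_\nu$,
$$\Big|\sum_I(\phi(s)-\mathbb E_P\phi)\Big|\le\ell|\theta|(\sqrt6\,\sigma_\phi+o_P(1)).\tag{14}$$

With $\phi=\psi^2$, (13) and (14) give $\sum_I\psi(s)=\ell\theta(J+o_P(1))$. Expanding the logarithm also gives
$$\log L_n=(1+o_P(1))\,nJ\theta^2/2.\tag{15}$$
With $\phi=f-\psi$, (14) gives (12) for $a=J-\sqrt6\,\sigma_{f-\psi}$. The $\psi(s)$ are martingale differences under $P$, so $\sigma_f\le\sqrt J+\sigma_{f-\psi}$. We can make $\sigma_{f-\psi}$ arbitrarily small with $f$ in the dictionary. This proves the claim.

### Delay

Choose $c'<c$ with $2\sigma_f^2<c'a^2$. Take $K$ so large that $P\in\mathcal G_K$, component $K$ uses $f$, and $\epsilon=1/K$ satisfies
$$(1+\epsilon)^2c'<c,\qquad a\sqrt{c'}>\Big(\sqrt{\sigma_f^2+5\epsilon}+2\epsilon\Big)\sqrt{2(1+\epsilon)}.$$
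Let $\ell$ be the smallest number $\lceil(1+\epsilon)^i\rceil\ge c'H/\theta^2$. Let $t$ be the first multiple of $\lceil\epsilon\ell\rceil$ with $t\ge\nu+\ell$.

For large $\nu$ we have $t-\nu\le cH/\theta^2=o(\nu)$ and $h\le(1+\epsilon)H$. Since $\theta\to0$, the length $\ell$ is used in the epoch of $t$. The estimates for that epoch use only pre-change data, so (10) holds with probability tending to one.

Since $\ell|\theta|\ge\sqrt{c'\ell H}$, (12) implies (11) with probability tending to one. Thus $\mathbb P_\nu(\nu<\tau_K\le t)\ge1-\alpha_K-o(1)$. Let $K\to\infty$. ∎

## 5. Proof of Theorem 4

We use Lai's change of measure [11], averaged over $\nu$. We may allow $T$ to see the unobserved past. For an integer $d\le M$, let $L_d\in[0,\infty]$ be the likelihood ratio of $\mathbb P_\nu$ to $\mathbb P_\infty$ at time $\nu+d$. Its law does not depend on $\nu$. For every $h$,
$$\mathbb P_\nu(\nu<T\le\nu+d)\le e^h\,\mathbb P_\infty(\nu<T\le\nu+d)+\mathbb P_\nu(\log L_d>h).$$
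Each value of $T$ lies in at most $d$ of these intervals. Hence
$$\Pi_M(d)\le\frac{e^hd}M\,\mathbb P_\infty(M<T\le3M)+\mathbb P_\nu(\log L_d>h).\tag{16}$$

**(a)** Let $Y$ be the post-change process and $\mathbf X$ the past at time $\nu+1$. Since $D<\infty$, the vector $Y_1^d$ has a conditional density $q(\cdot|\mathbf Y_1)$ and a marginal density $q(\cdot)$. As in the sandwich argument of [1], write
$$\log L_d=\log\frac{q(Y_1^d)}{q(Y_1^d|\mathbf Y_1)}+\sum_{t=1}^d\log\frac{dq_{\mathbf Y_t}}{dp_{\mathbf Y_t}}(Y_t)+\log\frac{p(Y_1^d|\mathbf Y_1)}{p(Y_1^d|\mathbf X)}.$$
The first ratio has mean at most one, so its logarithm is at most $O_P(1)$. The sum is $dD+o_P(d)$ by the ergodic theorem. The last term is $o_P(d)$ by (F). Apply (16) with $d=\lfloor c\log M\rfloor$ and $h=c'\log M$, where $cD<c'<1$.

**(b)** We first show that
$$\log L_d=(1+o_P(1))\,dD_\theta\quad\text{when }d\theta^2\to\infty,\qquad D_\theta\asymp\theta^2.\tag{17}$$
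For tilts this is (15).

For smooth ARMA processes put $\chi=(\log g)'$. Integrate $g''=(\chi^2+\chi')g$ between points tending to $\pm\infty$ at which $g'\to0$. This gives $I_g:=\mathbb E\chi^2=-\mathbb E\chi'\in(0,\infty)$. Also $\mathbb E\chi=0$. Taylor's formula gives
$$\log g(\eta)-\log g(\eta+\delta)=-\delta\chi(\eta)-\tfrac12\delta^2\chi'(\xi)$$
with $\xi$ between $\eta$ and $\eta+\delta$. Thus $\kappa(\delta)/\delta^2$ is continuous and positive, with limit $I_g/2$ at zero. For bounded $\delta$, the left side has variance $O(\delta^2)$.

The shift adds $\theta b_t$ to the $t$-th post-change residual, where $b_t=\sum_{j<t}a_j\to b$. Hence
$$\log L_d=\sum_{t=1}^d\{\log g(\eta_{\nu+t})-\log g(\eta_{\nu+t}+\theta b_t)\},$$
and Chebyshev's inequality gives (17).

The numbers $\mathbb P_\infty(2^j<T\le3\cdot2^j)$ sum to at most 2. The indices $j$ at which they exceed $1/j$ have summable reciprocals, and hence density zero. For the other $j$, apply (16) with $M=2^j$, $d=\lfloor cH/D_\theta\rfloor$ and $h=c'H$, where $c<c'<1$. The first term is $O(He^{(c'-1)H})\to0$. The second tends to zero by (17). ∎

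## 6. The standard models

### Proof of Proposition 2

**(a)** First let $V(y)=\log^2(1+\|y\|)$. It suffices that, for some $C$ and $r<1$,
$$d_{BL}(p_x,p_{x'})^C\le C\sum_jr^j\|x_j-x_j'\|(1+\|x_j\|+\|x_j'\|)^C.\tag{18}$$
Indeed, on $G_K$ we have $1+\|x_j\|\le e^{\sqrt{Kj}}$, and $r^je^{(C+1)\sqrt{Kj}}\le e^{C'K}r^{j/2}$. If the first $m$ coordinates differ by at most $1/m$, the right side of (18) is therefore $O(e^{C'K}/m)$. For $m=2^{K^2}$ this is eventually below $K^{-C}$.

For a model $X_t=\mu(\mathbf X_t)+\sigma(\mathbf X_t)\eta_t$, coupling the innovations gives
$$d_{BL}(p_x,p_{x'})\le\|\mu(x)-\mu(x')\|+2|\sigma(x)-\sigma(x')|^s\,\mathbb E\|\eta\|^s.$$
Together with $d_{BL}\le2$, this gives (18) for finite-order Lipschitz models. For ARMA, $\mu$ is affine with geometric weights. For GARCH, $\sigma^2$ is affine in the $x_j^2$ with geometric weights, and $|\sigma-\sigma'|^2\le|\sigma^2-\sigma'^2|$. So (18) holds in both cases.

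For hidden Markov models, a positive transition matrix strictly contracts Hilbert's projective metric (Birkhoff's theorem). Replacing one observation $y$ by $y'$ moves the filter by at most $C|y-y'|(1+|y|+|y'|)$ in that metric, which dominates total variation. This gives (18).

For FARIMA with memory parameter $d>0$, the autoregressive weights are $O(j^{-1-d})$. With $V(y)=|y|$, summing over dyadic blocks gives $|\mu(x)-\mu(x')|=O(1/m+Km^{-d})$, which suffices. The case of countable chains is immediate.

**(b)** Take $K>\mathbb E_PV$, so that $P(G_K)>0$. Let $B$ depend on $m$ coordinates, with $Q(B\cap G_{K/2})>0$. Pick $x\in B\cap G_{K/2}$ whose coordinates lie in the support of the marginal of $Q$.

From any past in $G_K$, the next $m$ values fall in prescribed neighborhoods of $x_m,\dots,x_1$ with positive probability. Choose the neighborhoods so small that the new past is in $B$, and that $V\le V(x_j)+K/2$ on the neighborhood of $x_j$. The new past is then also in $G_K$.

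**(c)** For Markov chains, only a fixed number of factors differ. For hidden Markov models, the forecast probability of each hidden state is bounded below, so the ratio is bounded.

For ARMA and GARCH, the two values of $(\mu,\sigma)$ at step $t$ differ by $O(r^t)$ almost surely, for some $r<1$. The volatility is bounded below. The residuals are $e^{O(\sqrt t)}$, because $V(Y_t)=O(t)$. So the terms of the log ratio are summable.

For FARIMA, the $t$-th term has $L^1$ norm $O(t^{-d})$. ∎

### Proof of Corollary 5

A smooth ARMA process lies in $\mathcal S$ by Proposition 2. It is also an affine function of a vector autoregression $\zeta$ in companion form, whose matrix is a contraction in a suitable norm. Some iterate of its kernel has a positive continuous density, so the chain is irreducible and aperiodic, and compact sets are small. The function $W=1+\|\zeta\|^s$ satisfies $RW\le\lambda W+C$ with $\lambda<1$. These properties imply (2) by [12, Theorem 16.0.1]. So the process lies in $\mathcal G$.

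Use the minimum of the monitors of Theorems 1 and 3. By passing to subsequences, we may assume $\theta\to\theta_0$.

If $\theta_0\ne0$, the data settle to $P$ shifted by $\theta_0$. This law is reachable, $D=\kappa(b\theta_0)$, and $H\sim\log\nu$. Theorem 1 applies.

If $\theta_0=0$, then $\kappa(b\theta)\sim b^2I_g\theta^2/2$. By Theorem 3 it suffices to show $J\ge b^2I_g$. For $\phi\in C_c^1(\mathbb R)$ put $f_k(t)=\phi(\sum_{j<k}a_j(X_{t-j}-\mu))$. Then
$$\mathbb E\partial f_k\to b\,\mathbb E\phi'(\eta)=-b\,\mathbb E[\phi(\eta)\chi(\eta)].$$
The norm $\|f_k(t)-\phi(\eta_t)\|_2$ decays geometrically in $k$. This controls the covariances at lags up to $2k$, and (2) controls the others. So $\sigma_{f_k}^2\to\operatorname{Var}\phi(\eta)$. Letting $\phi\to\chi$ in $L^2(g)$ gives $J\ge b^2I_g$.

The lower bound is Theorem 4(b). ∎

## 7. Proof of Theorem 6

Start with iid fair bits. Take lengths $\ell_1<\ell_2<\cdots$ and rates $r_j$ with $\sum r_j\ell_j<\infty$. Independently for each $s\in\mathbb Z$ and each $j$, a *burst* of type $j$ starts at $s$ with probability $r_j$. It writes ones at $s+1,\dots,s+\ell_j$ and a zero at $s+\ell_j+1$. Where bursts overlap, the highest type wins, and within a type a zero wins. Let $\mathcal B$ consist of the processes with finitely many types.

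**(a)** Suppose $X_1=\dots=X_n=1$. No burst of the highest type $j$ can touch $[1,n-\ell_j]$, since its zero would be visible. Repeating this for the lower types, no burst touches $[1,n-\sum_j\ell_j]$. So $P(1^n)\le C_P2^{-n}$.

Signal at the first $t>N$ at which the last $\lceil\frac32\log_2t\rceil$ observations are ones. The false alarm probability is $O(\sum_{t>N}t^{-3/2})$, and the delay is eventually at most $2\log_2\nu$.

**(b), (c)** Let $d(\nu)=C\log\nu$ or $d(\nu)=\nu^\gamma$, and suppose a monitor has delay $d$ throughout $\mathcal B$. We add types one at a time. Let $P_{j-1}$ be the law with the first $j-1$ types, and put
$$r_j=\frac1{jN_j},\qquad\ell_j=\lceil d(j^2N_j)\rceil,\qquad n_j=j^2N_j+\ell_j,$$
with $N_0=\ell_0=n_0=0$. Choose $N_j>N_{j-1}$ so large that:

* at $P_{j-1}$, $\mathbb P_\nu(T^{N_j}>\nu+d(\nu))\le1/j$ for all $\nu\ge N_j$;
* $\ell_j>\max(2^j,\ell_{j-1})$ and $r_j(\ell_j+1+n_{j-1})\le2^{-j}$.

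Now consider the stationary process with all types. Let $S$ be the first time $\ge-\ell_j$ at which a burst of type $j$ starts. Then $N_j\le S\le j^2N_j$ except with probability at most $1/j+2^{-j}+e^{-j}$. Types above $j$ touch $[1,n_j]$ with probability at most $2^{-j}$.

Delete those higher types and condition on $S=\nu\in[N_j,j^2N_j]$. Up to time $\nu+\ell_j$, the data have exactly the law of a change from $P_{j-1}$ at time $\nu$. Since $d(\nu)\le\ell_j$, the monitor signals with probability at least $1-1/j$. Hence $\mathbb P_\infty(T^{N_j}<\infty)\to1$.

It remains to bound the dependence. Deleting the bursts that start at times $\le0$ makes the future independent of the past. For $n\ge1$, resampling the innovations at time 0 affects $X_n$ only through a burst that reaches $n$. Therefore
$$\beta(n)\le2\sum_{\ell_j+1\ge n}r_j(\ell_j+1),\qquad\delta_q(n)\le\sum_{\ell_j+1\ge n}(2r_j)^{1/q}.$$
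In case (b), $r_j\le je^{-(\ell_j-1)/C}$. In case (c), $r_j\le j(\ell_j-1)^{-1/\gamma}$. Since $\ell_j>2^j$, the stated rates follow.

For the mean shift version, start with iid Gaussian noise. For each type $j$, add 1 at the times covered by at least one of its intervals $[s+1,s+\ell_j]$. The argument and both displayed bounds are unchanged. All moments are finite because $\sum_j(r_j\ell_j)^{1/q}<\infty$. ∎

## 8. Limitations

The delay results are first-order asymptotics in probability. The monitors were designed for the proofs, and I make no claim about their performance at practical sample sizes.

Theorem 1 does not cover discontinuous kernels, such as those of threshold autoregressions. For vanishing shifts, the matching lower bound is proved only for smooth ARMA processes.

The range $\nu\theta^2=O(\log\log\nu)$ is not covered. Classical monitors and TWIN can have power there when $\nu\asymp N$. Since our false alarm probability tends to zero, they can be run in parallel with our monitor without changing their asymptotic level.
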